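# Counting solutions from logarithmically many samples, up to the satisfiability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the entropy density of an unknown random $K$-SAT formula on $N$ variables from $O(\log N)$ independent uniform solutions, in time $O(N^K\log N)$. For every $K\ge2$, we prove that the estimate reaches any prescribed accuracy throughout the satisfiable phase, for all but an arbitrarily small fraction of the values of the number of clauses. The condensed phase is included. The proof shows that once a bounded number of variables is pinned to a sampled solution, the Bethe entropy of the resulting marginals equals the true entropy to leading order. Replica symmetry is not assumed. In contrast, for $K\ge3$ the pairwise maximum entropy model has an extensive error at every positive density.

## I. INTRODUCTION

A random constraint satisfaction problem typically has exponentially many solutions, of which an observer sees very few. Huang and Zhou [1] asked whether these few determine the entropy, the logarithm of the number of solutions, when the constraints are unknown. They fitted a pairwise Ising model to the samples and evaluated its Bethe entropy. In their numerical tests the estimate was accurate at small constraint density and deteriorated as the density grew. No guarantee was proved.

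The best guarantees we know for random $K$-SAT come from learning the formula and then counting. Valiant's algorithm [2] learns any $K$-CNF formula approximately from $O(N^K)$ solutions. Feng, Yang, Yu and Zhang [3] learn a random formula exactly from $\tilde O(N^{\exp(-\sqrt K)})$ solutions, for $K\ge10^5$ and density at most $2^{K-\tilde O(K^{4/5})}$; see also [4]. Given the formula, He, Li and Yang [5] count its solutions to any relative accuracy in polynomial time, for large $K$ and below the condensation threshold. Above that threshold, they show that the replica-symmetric prediction is wrong and their recursion fails. These counts are finer than an estimate of the entropy density. However, they need large $K$, they need polynomially many samples or the formula itself, and they do not reach the condensed phase.

We show that logarithmically many samples give the entropy density in polynomial time, for every $K\ge2$ and up to the satisfiability threshold. The main step is an identity between the true entropy and the Bethe entropy of one pinned state. The closest earlier result is due to Coja-Oghlan and Perkins [6]. They proved the Bethe formula for strictly positive weights, assuming replica symmetry and convergence of the Bethe free energy, and later decomposed Gibbs measures into Bethe states [7]. For dense spin glasses an analogous representation is known [8], based on Subag's idea of taking many replicas of one state. The Mézard–Parisi formula [9] gives the positive-temperature limit of a known ensemble, and we do not use it. Our proof rests on an argument that switches literals between clauses, which to our knowledge is new in this setting.

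Section II describes the inference procedure. Section III defines the estimator, states the results and proves them. Section IV discusses their scope.

## II. THE INVERSE SATISFIABILITY PROBLEM

Let $\sigma\in\{\pm1\}^N$. The clauses $a_1,a_2,\dots$ are independent, and each is a uniform ordered $K$-tuple of literals on distinct variables. Write $\partial a$ for the variables of clause $a$. Let $G_m$ consist of the first $m$ clauses, put $G=G_M$, and let $Z(G)$ be the number of solutions. Fix a density $\alpha_0$ below the satisfiability threshold $\alpha_s(K)$ [10,11] and assume $M\le\alpha_0N$. Then $Z(G)>0$ with probability $1-o(1)$.

The data are $P$ independent uniform solutions. The procedure knows $K$ but sees neither $G$ nor $M$. It has an integer parameter $T$ and thresholds $\tau,\theta,\rho\in(0,1)$.

**Step 1 (pinning).** Draw $t$ uniformly from $\{0,\dots,T-1\}$, and draw $t$ independent uniform variables $u_1,\dots,u_t$. Let $\omega$ record these variables and their values in the first sample. Keep the later samples that agree with $\omega$. They are independent draws from $\mu$, the uniform measure on the $Z^\omega(G)$ solutions that agree with $\omega$.

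For sets of variables $A,B$, let $H(A)$ and $H(A|B)$ be entropies under $\mu$, in nats. The multi-information is $I(A)=\sum_{i\in A}H(i)-H(A)$. A hat denotes the empirical value on the retained samples.

**Step 2 (neighborhoods).** For a set $A$ of one or two variables, start from $B=\emptyset$. While some set $W$ of at most $K-1$ variables outside $A$ satisfies
$$\hat H(A|B)-\hat H(A|B\cup W)>\tau,$$
add $W$ to $B$. Call the result $B(A)$ and put $\hat Q(A)=\hat H(A|B(A))$. There are at most $2/\tau$ additions, so $|B(A)|\le2K/\tau$. Greedy searches of this kind were developed for soft constraints in [12].

**Step 3 (groups).** Compute $B(i)$ for every $i$. Join $i$ and $j$ by an edge if
$$j\in B(i),\quad i\in B(j),\quad \hat H(i),\hat H(j)\ge2\rho,\quad \hat Q(ij)-\hat Q(i)-\hat Q(j)>\theta .$$
Each edge generates a *group*, consisting of its endpoints and their common neighbors. Let $\mathcal A$ be the family of distinct groups with at most $K$ elements.

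Step 2 is run for $O(N)$ sets, so the total time is $O(N^KP)$.

## III. ESTIMATING THE ENTROPY FROM THE SAMPLES

The estimator and the Bethe entropy of the pinned state are
$$
\hat S=\sum_i\hat H(i)-\sum_{A\in\mathcal A}\hat I(A),\qquad
S_{\rm B}=\sum_iH(i)-\sum_{a\in G}I(\partial a).
$$

We exclude the few values of $M$ at which the entropy falls abruptly. Let $f(m)=\mathbb E\log\max\{Z(G_m),1\}$. Call $M\le\alpha_0N$ *$L$-regular* if $M\ge N/L$ and $f(M-j)-f(M)\le Lj$ for all $1\le j\le M$.

At most $2N/L$ positive values of $M$ are not $L$-regular. To see this, take the largest $M$ violating the second condition, remove the corresponding interval $(M-j,M]$, and repeat. The intervals are disjoint and $f$ decreases by at most $N\log2$ in total, so their total length is at most $N/L$.

**Theorem 1.** *Fix $K\ge2$, $\alpha_0<\alpha_s(K)$, $\epsilon>0$ and $L$. There are parameters $T,\tau,\theta,\rho$ and a constant $C_0$ such that, for all large $N$, every $L$-regular $M$ and $P=\lceil C_0\log N\rceil$,*
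$$\Pr\big(|\hat S-\log Z(G)|\le\epsilon N\big)\ge1-\epsilon .$$

The probability is over the formula, the samples and the pins. With $L=2/\epsilon$, the theorem covers all but $\epsilon N$ values of $M$. With $L$ larger, it covers $M/N$ drawn uniformly from any fixed interval below $\alpha_0$, however short.

**Theorem 2.** *For the same $K,\alpha_0,\epsilon,L$,*
$$\lim_{T\to\infty}\limsup_{N\to\infty}\max_{M\ L\text{-regular}}\Pr\big(|S_{\rm B}-\log Z(G)|>\epsilon N\big)=0 .$$

There is no conflict with [5], because $S_{\rm B}$ uses the true pinned marginals and not the replica-symmetric fixed point.

Throughout the proofs, probabilities involving samples or pins are restricted to $Z(G)>0$. All estimates are uniform over regular $M$, and constants $C$ depend only on $K,\alpha_0,L$. We write $o_T(1)$ for a quantity that vanishes when $N\to\infty$ and then $T\to\infty$, with the other parameters fixed. We write $X\approx Y$ if $X-Y\to0$ in probability in this limit. A variable $X$ is *bounded below* if $\limsup_T\limsup_N\Pr(X<\delta)\to0$ as $\delta\to0$.

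Regularity and Markov's inequality give
$$
\Pr\Big(Z(G)>0,\ \log\frac{Z(G_{M-j})}{Z(G)}>x\Big)\le\frac{Lj}{x}.\tag{1}
$$

### A. Pinning and cavity factorization

The first lemma adapts the pinning lemma [13] to pins drawn from a slightly larger formula.

**Lemma 1.** *Let $G^0$ be obtained from $G$ by deleting clauses, and let $\mathbf v$ be a list of a fixed number $k$ of variables, both chosen without looking at the pins. Suppose $Z(G)/Z(G^0)$ is bounded below. Suppose also that, given $G^0$, the entries of $\mathbf v$ are independent and uniform up to total variation $o(1)$. Let $\mu^0$ be uniform on the solutions of $G^0$ that agree with $\omega$. Then:*

1. *$z=Z^\omega(G)/Z^\omega(G^0)$ is bounded below.*
2. *The total variation distance between the law of $\sigma_{\mathbf v}$ under $\mu^0$ and the product of its marginals is $\approx0$.*

*Proof.* Given $G$ and the pinned positions, $\omega$ has probability $Z^\omega(G)/Z(G)$. Hence the conditional mean of $1/z$ is at most $Z(G^0)/Z(G)$, which proves the first claim.

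Suppose for a moment that the pins are read from a uniform solution $\sigma$ of $G^0$. For independent uniform $u_1,u_2,\dots$, let $h_t$ be the entropy of $\sigma_{u_{t+1}}$ given all positions and $\sigma_{u_1},\dots,\sigma_{u_t}$. The sequence $h_t$ is nonincreasing and lies in $[0,\log2]$. The mean multi-information of $k$ fresh positions is $\sum_{j<k}(h_t-h_{t+j})$, whose average over $t<T$ is at most $k^2/T$. By Pinsker's inequality, the mean distance in the second claim is at most $k/\sqrt T+o(1)$.

On the event $Z(G^0)\le T^{1/4}Z(G)$, the true law of the pins has density at most $T^{1/4}$ with respect to the law just used. The complementary event has probability $o_T(1)$. ∎

Taking $G^0=G$ shows that two uniformly chosen variables are asymptotically independent under $\mu$.

Next delete two clauses $a,b$ with fixed indices, and let $\mathbf v$ list their $2K$ variables. The lemma applies by (1) and exchangeability. The measure $\mu$ is $\mu^0$ conditioned on $a$ and $b$. Conditioning on an event of probability $z$ multiplies total variation by at most $2/z$. Therefore $\sigma_{\partial a}$ and $\sigma_{\partial b}$ are asymptotically independent under $\mu$.

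A *slot* $s$ is one of the $KM$ positions in the clauses, and $\ell_s$ is its literal. For $s\in a$, let $x_s$ be the probability that $\ell_s$ is false in a uniform solution of $G-a$ agreeing with $\omega$. Let $y_s$ be the product of these probabilities over the other slots of $a$. The same conditioning argument, applied to $b$ alone, shows that $x_s\approx\mu^0(\ell_s\text{ is false})$.

For $s\in a$ and $s'\in b$, let $G'$ be $G$ with the literals $\ell_s,\ell_{s'}$ exchanged. Lemma 1 gives
$$
\frac{Z^\omega(G)}{Z^\omega(G^0)}\approx(1-x_sy_s)(1-x_{s'}y_{s'}),\qquad
\frac{Z^\omega(G')}{Z^\omega(G^0)}\approx(1-x_{s'}y_s)(1-x_sy_{s'}).\tag{2}
$$
In particular, $1-x_sy_s$ is bounded below.

### B. Upper bound on the entropy

For the analysis only, let $\Sigma$ be a list of $n$ independent samples from $\mu$. The constant $n$ is sent to infinity after $T$. We write $o_n(1)$ for a quantity that vanishes as $n\to\infty$, uniformly in $T$ and $N$.

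The *column* of a variable is its list of $n$ values, and that of a literal is its list of $n$ truth values. Let $c_s$ be the column of $\ell_s$. The column of a clause is the $K$-tuple of its slot columns. Let $\pi_V,\pi_S,\pi_C$ be the empirical distributions of the columns of the variables, slots and clauses. Write $\mathcal H$ for the Shannon entropy of a distribution, and $h_2(c)$ for the binary entropy of the frequency of "true" in $c$. With $H(s)$ the entropy of the variable in slot $s$,
$$S_{\rm B}=\sum_iH(i)+\sum_aH(\partial a)-\sum_sH(s).$$

**Lemma 2.** *Up to errors of mean absolute value $(o_n(1)+o_T(1))N$,*
$$
\frac Nn\mathcal H(\pi_V)=\sum_iH(i),\qquad \frac Mn\mathcal H(\pi_C)=\sum_aH(\partial a),\qquad \frac{KM}n\mathcal H(\pi_S)=\sum_sh_2(c_s)=\sum_sH(s).
$$

*Proof.* Let $\mu_a$ be the law of the truth values in clause $a$. Given $(G,\omega)$, the mean of $\pi_C$ is $\bar\pi=M^{-1}\sum_a\mu_a^{\otimes n}$. By the pairwise independence in Sec. III A, each entry of $\pi_C$ has expected conditional variance $o_T(1)$. Thus $\mathcal H(\pi_C)\approx\mathcal H(\bar\pi)$.

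The difference $\mathcal H(\bar\pi)-(n/M)\sum_aH(\partial a)$ is the mutual information between a uniform clause and its column. The histogram of the $n$ observations is a sufficient statistic, so this difference lies in $[0,2^K\log(n+1)]$. Variables and slots are treated in the same way. Finally, $\mathbb E|h_2(c_s)-H(s)|=o_n(1)$ by the law of large numbers. ∎

The next bound is a first moment computation of a familiar kind; compare [14].

**Lemma 3.** *For every $\epsilon>0$, $\Pr(\log Z(G)>S_{\rm B}+\epsilon N)=o_T(1)$.*

*Proof.* At most $e^{N\mathcal H(\pi_V)}$ lists of $n$ assignments have a given $\pi_V$. Fix one, and let $N_c$ be the number of literals with column $c$. The random clauses produce a given $\pi_C$ with probability at most
$$
Ce^{M\mathcal H(\pi_C)}\prod_c\Big(\frac{N_c}{2N}\Big)^{KM\pi_S(c)}\le Ce^{M\mathcal H(\pi_C)-KM\mathcal H(\pi_S)},
$$
by Gibbs' inequality. The factor $C$ accounts for the variables of a clause being distinct.

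Put $\Phi=N\mathcal H(\pi_V)+M\mathcal H(\pi_C)-KM\mathcal H(\pi_S)$. There are polynomially many types $(\pi_V,\pi_C)$. By Markov's inequality, with probability $1-o(1)$ every type contains at most $e^{\Phi+N}$ lists.

The list $\Sigma$ is uniform among $Z^\omega(G)^n$ lists. Its type therefore satisfies $n\log Z^\omega(G)\le\Phi+2N$ with probability $1-o(1)$. Also $\Pr(Z^\omega(G)<Z(G)/N)\le2^T/N$. Divide by $n$, apply Lemma 2, and let $n\to\infty$. ∎

### C. Lower bound by switching literals

We first show that the samples reveal little about which literal occupies a slot, beyond its column. We then count formulas together with their samples.

Define a probability distribution on columns by
$$g(c)=e^{-nh_2(c)}/\Gamma,\qquad \Gamma=\sum_ce^{-nh_2(c)}\le C\sqrt n,$$
where the bound follows from Stirling's formula. This is Shtarkov's normalized maximum likelihood [15]. Every Bernoulli law $p$ satisfies $p^{\otimes n}(c)\le\Gamma g(c)$.

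Fix $\kappa\in(0,1)$ and put $\lambda=e^{5\kappa n}$. Order the slots, let $X=(\Sigma,(c_s)_s)$, and define
$$
\mathcal L_s=\Big\{\ell:\ \Pr\big(\ell_s=\ell\mid X,(\ell_{s'})_{s'<s}\big)>\frac{\lambda}{Ng(c_s)}\Big\}.
$$
Then $|\mathcal L_s|\le Ng(c_s)/\lambda$. Call $s$ *predictable* if $\ell_s\in\mathcal L_s$, and let $r$ be the number of predictable slots.

**Lemma 4.** *For every $\kappa$, $\ \lim_n\limsup_T\limsup_N\mathbb Er/N=0$.*

*Proof.* A possible state $\Xi=(G,\omega,\Sigma)$ has probability
$$
\Pr(\Xi)=\Pr(G)\,\Pr(t,u_1,\dots,u_t)\,Z(G)^{-1}Z^\omega(G)^{1-n}.\tag{3}
$$

*Labels.* Fix $\delta,\gamma>0$ and an integer $D$. If $1-x_sy_s\ge\delta$, give $s$ the label $\lfloor x_s/(\kappa\delta)\rfloor$. Otherwise leave it unlabelled. By (2), the limiting expected fraction of unlabelled slots vanishes as $\delta\to0$.

Call a pair of slots $s\in a$, $s'\in b$ with equal labels *defective* if $a,b$ share a variable, or $Z(G')>e^{\kappa n}Z(G)$, or $Z^\omega(G')>e^{3\kappa}Z^\omega(G)$. Defectiveness depends only on $(G,\omega)$.

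For equal labels, the second product in (2) is at most $(1+\kappa)^2$ times the first, and the first is at least $\delta^2$. Moreover $Z(G')\le Z(G-a-b)$. By (1) and (2), a pair in distinct clauses is defective with probability at most $2L/(\kappa n)+o_T(1)$. The $O(N)$ pairs within a clause are negligible.

*Partners.* Call $s'>s$ a *partner* of $s$ if the two slots have the same label and column, and the pair is not defective. Exchanging their literals leaves every sample a solution. The resulting state $\Xi'$ has the same pins, the same $X$, the same degrees and the same literals before $s$. In particular it has the same $\mathcal L_s$. By (3),
$$
\Pr(\Xi)\le e^{4\kappa n}\Pr(\Xi').\tag{4}
$$

A labelled slot with fewer than $\gamma Ng(c_s)$ partners is of one of two kinds.

(a) It has fewer than $2\gamma Ng(c_s)$ later slots with its label and column. Summing over labels and columns, there are at most $(1+1/(\kappa\delta))(2\gamma N+2^n)$ such slots.

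(b) It forms more than $\gamma Ng(c_s)$ defective pairs with slots of the same column. The number of such slots is at most
$$
\frac1{\gamma N}\sum_{(s,s')\text{ defective}}\frac{\mathbf 1\{c_s=c_{s'}\}}{g(c_s)}.
$$
Let $\mu_s$ be the law of the truth value of $\ell_s$. Let $\Delta_{ss'}$ be the total variation distance between the joint law of the two truth values and $\mu_s\otimes\mu_{s'}$. Given $(G,\omega)$, each summand has mean at most
$$
\sum_c\frac{\mu_s^{\otimes n}(c)\mu_{s'}^{\otimes n}(c)}{g(c)}+\frac{n\Delta_{ss'}}{\min g}\le\Gamma+\frac{n\Delta_{ss'}}{\min g}.
$$
For distinct clauses, $\mathbb E\Delta_{ss'}=o_T(1)$. The expected number of slots of kind (b) is therefore at most $CN/(\gamma\kappa\sqrt n)+o_T(1)N$.

*Double counting.* Fix $s$. Let $E_s$ be the event that $s$ is predictable, has at least $\gamma Ng(c_s)$ partners, and holds a variable of degree at most $D$. For each fixed $s'$ the map $\Xi\mapsto\Xi'$ is injective. After the exchange, slot $s'$ holds a literal of $\mathcal L_s$ whose variable has degree at most $D$. Any state has at most $D|\mathcal L_s|$ such slots. By (4),
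$$
\Pr(E_s)\le e^{4\kappa n}\sum_{\Xi'}\Pr(\Xi')\frac{D|\mathcal L_s|}{\gamma Ng(c_s)}\le\frac D\gamma e^{-\kappa n}.
$$
The expected fraction of slots whose variable has degree above $D$ is at most $C/D$. Let $n\to\infty$, then $\gamma\to0$ and $D\to\infty$, and finally $\delta\to0$. ∎

For a set $W$ of variables, let $G\setminus W$ be the formula on the remaining variables whose clauses are those of $G$ that avoid $W$. Put $Z_k(G)=\max_{|W|\le k}Z(G\setminus W)$.

**Lemma 5.** *With probability $1-o(1)$,*
$$
N\mathcal H(\pi_V)+M\mathcal H(\pi_C)-n\sum_sh_2(c_s)\le n\log\big(4^rZ_r(G)\big)+KM\log\big(\Gamma(1+2\lambda)\big)+2N.\tag{5}
$$

*Proof.* Let $Y_s=*$ if $s$ is predictable, and $Y_s=\ell_s$ otherwise. Given $X$ and the earlier literals, $Y_s$ equals any specified literal with probability at most $\lambda/(Ng(c_s))$. The earlier entries of $Y$ are functions of these data, so the same bound holds given only $X$ and those entries.

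Put $w(\mathbf x)=\Pr(X=\mathbf x)\prod_sg(c_s)^{-1}$, and let $r(\mathbf y)$ be the number of stars in $\mathbf y$. Since $g\le1$,
$$\Pr(X=\mathbf x,Y=\mathbf y)\le w(\mathbf x)(\lambda/N)^{KM-r(\mathbf y)}.$$

Let $G_{\mathbf y}$ consist of the clauses of $\mathbf y$ without stars. Given $\mathbf y$, the value $\mathbf x$ is determined by $n$ solutions of $G_{\mathbf y}$ and the columns of the starred slots. There are at most $Z(G_{\mathbf y})^n2^{nr(\mathbf y)}$ possibilities. Consequently
$$
\mathbb E\frac1{w(X)Z(G_Y)^n2^{nr}}\le\sum_{\mathbf y}(\lambda/N)^{KM-r(\mathbf y)}=(1+2\lambda)^{KM}.
$$
By Markov's inequality, the variable on the left is at most $e^N(1+2\lambda)^{KM}$, except with probability $e^{-N}$.

The law of $X$ is invariant under separate permutations of the variable columns and the clause columns. Hence $1/\Pr(X=\mathbf x)$ is at least the product of two multinomial coefficients. This gives
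$$
-\log w(X)\ge N\mathcal H(\pi_V)+M\mathcal H(\pi_C)-n\sum_sh_2(c_s)-KM\log\Gamma-O(\log N).
$$
Finally, deleting the variables in the starred slots shows that $Z(G_Y)\le2^rZ_r(G)$. ∎

### D. Deleting a few variables

It remains to replace $Z_r$ by $Z$. For satisfiability, a deletion estimate was proved by OpenAI [16] for $K=3$, building on Carenini [11], and presented for all $K\ge3$ by Panchenko [17]. We follow their strategy. To handle counts, we use a target level that grows by a factor $K$ with each clause.

**Lemma 6.** *For every $\epsilon>0$,*
$$\lim_{\eta\to0}\limsup_N\Pr\big(Z(G)>0,\ \log Z_{\lfloor\eta N\rfloor}(G)>\log Z(G)+3\epsilon N\big)=0.$$

*Proof for $K\ge3$.* Fix $\zeta>0$ and put $\zeta_m=\zeta K^{m-M}$. For a growing sequence of formulas $(F_m)$ and an integer $k$, the *crossing time* is the first $m\ge0$ with $Z_k(F_m)<\zeta_m$, capped at $M$. Once this inequality holds, it persists. Let $m_k$ be the crossing time of $(G_m)$, and $m_k^v$ that of $(G_m\setminus v)$. We first prove that, uniformly in $k,v,\zeta$,
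$$
\mathbb E(m_k^v-m_k)_+^{5/4}\le C.\tag{6}
$$

Condition on which clauses contain $v$, and with which signs. Let $d$ be their number and put $F_m=G_m\setminus v$. Setting $\sigma_v=\pm1$ shortens the clauses of $G$ that this value does not satisfy. This gives two lists $\mathcal C^\pm$ of uniform $(K-1)$-clauses, independent of each other and of $F=(F_m)$.

Write $m(\mathcal C)$ for the crossing time of $(F_m\cup\mathcal C)$. Extending solutions by $\sigma_v=\pm1$ shows that
$$m_k^v=m(\emptyset),\qquad m_k\ge\max\{m(\mathcal C^+),m(\mathcal C^-)\}.\tag{7}$$

Consider adding one short clause $b$ to an initial segment $\mathcal C$ of either list. Call a literal $\ell$ *fatal* at time $m$ if $Z_k(F_m\cup\mathcal C\cup\{\ell\})<\zeta_m$. Like any clause, $\ell$ is dropped when its variable is deleted. The fraction $p_m$ of fatal literals is nondecreasing, and we set $p_m=0$ for $m<0$. We use two facts.

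(i) If $Z_k(F_m\cup\mathcal C\cup\{b\})<\zeta_m$, then every literal of $b$ is fatal. Indeed, after any deletion, $b$ is either dropped or implied by each of its literals.

(ii) If $a_{m+1}$ avoids $v$ and all its literals are fatal at time $m$, then $Z_k(F_{m+1}\cup\mathcal C)<\zeta_{m+1}$. If the deleted set meets this clause, the count is below $\zeta_m$, because the corresponding fatal literal is also dropped. Otherwise, a union bound over its literals puts the count below $K\zeta_m$.

By (i), for an integer $h\ge1$,
$$\Pr\big(m(\mathcal C)-m(\mathcal C\cup\{b\})\ge h\mid F,\mathcal C\big)\le Cp_{m(\mathcal C)-h}^{K-1}.$$
Let $x\ge2K/(N-1)$. From the first time at which $p_m\ge x$, each new clause avoiding $v$ has only fatal literals with probability at least $(x/2)^K$. By (ii),
$$\Pr(p_{m(\mathcal C)-h}\ge x)\le\exp\big[-(x/2)^K(h-1-d)\big].$$
Integrating over $x$, for $2(d+1)\le h\le M$,
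$$\mathbb E\,p_{m(\mathcal C)-h}^{2K-2}\le Ch^{-(2K-2)/K}+CN^{-(2K-2)}\le Ch^{-4/3}.$$
For all $h\ge1$ the bound $C(d+1)^2h^{-4/3}$ follows.

A total decrease of at least $h$ along a list requires one step of at least $h/d$. The Cauchy–Schwarz and Jensen inequalities therefore give
$$\mathbb E\Big[\Pr\big(m(\emptyset)-m(\mathcal C^\pm)\ge h\mid F\big)^2\Big]\le C(d+1)^6h^{-4/3}.$$
By (7) and the independence of the two lists, the same expression bounds $\Pr(m_k^v-m_k\ge h)$. The moments of $d$ are bounded, so (6) follows.

Now suppose $m_{k+1}>m_k$. At time $m_{k+1}-1$, some set of exactly $k+1$ deleted variables reaches the target level. Each $v$ in this set has $m_k^v\ge m_{k+1}$. Hence
$$(k+1)(m_{k+1}-m_k)^{5/4}\le\sum_v(m_k^v-m_k)_+^{5/4}.$$
By (6), $\mathbb E(m_{k+1}-m_k)\le C(N/(k+1))^{4/5}$. Summing over $k$,
$$
\mathbb E(m_{\lfloor\eta N\rfloor}-m_0)\le C\eta^{1/5}N.\tag{8}
$$

Take $j=\lceil\eta^{1/10}N\rceil$, with $\eta$ so small that $j\le M$ and $j\log K\le\epsilon N$. By (1), except with probability $Lj/(\epsilon N)$, we have $\log Z(G_{M-j})\le\log Z(G)+\epsilon N$. If the event in the lemma also holds, then every level with
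$$\log Z(G)+2\epsilon N<\log\zeta\le\log Z(G)+3\epsilon N$$
has $m_{\lfloor\eta N\rfloor}=M$ and $m_0\le M-j$. Integrating (8) over $\log\zeta\in[0,N\log2]$ bounds the probability of this by $C\eta^{1/10}/\epsilon$.

*Proof for $K=2$.* Here $\alpha_0<1$. Let $R(\ell)$ be the set of literals reachable from $\ell$ in the implication graph, including $\ell$. After $j$ literals have been explored, an unrevealed clause contains the negation of the next one with probability at most $1/(N-j)$. For $j\le(1-\alpha_0)N/2$ the exploration is thus dominated by a subcritical branching process with exponential tails. Hence $\mathbb E|R(\ell)|^2\le C$.

Fix a solution $\sigma^*$ and a set $W$ with $|W|\le k$. Let $R$ be the union of $R(\ell)$ over the literals on $W$ that are true in $\sigma^*$. Every literal of $R$ is true in $\sigma^*$, and every clause meeting the variables of $R$ contains a literal of $R$. Overwriting a solution of $G\setminus W$ by $\sigma^*$ on these variables therefore gives a solution of $G$. So $Z(G\setminus W)\le2^{|R|}Z(G)$, where $|R|^2\le k\sum_\ell|R(\ell)|^2$. Thus $\mathbb E\log(Z_k/Z)\le C\sqrt{kN}$, and Markov's inequality finishes the proof. ∎

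*Proof of Theorem 2.* Lemma 3 gives one direction. For the other, divide (5) by $n$ and use Lemma 2. Up to an error of mean absolute value $(o_n(1)+o_T(1))N$,
$$S_{\rm B}\le\log Z_r(G)+r\log4+5\kappa K\alpha_0N$$
with probability $1-o(1)$. Choose $\kappa$ small, and choose $\eta$ small enough for Lemma 6. By Lemma 4, for large $n$ and then large $T$, we have $r\le\eta N$ with probability arbitrarily close to one. ∎

### E. Accuracy of the inferred groups

Let $Q(A)=H(A|A^c)$, and put
$$J_{ij}=Q(ij)-Q(i)-Q(j).$$
This is the mutual information between $\sigma_i$ and $\sigma_j$ given all other variables. It vanishes unless $i,j$ share a clause. We need a converse for the clauses that matter.

**Lemma 7.** *Call a clause $a$ hidden if $I(\partial a)\ge\rho$ and some distinct $i,j\in\partial a$ have $H(i),H(j)\ge\rho$ and $J_{ij}<2\theta$. For every $\rho>0$ there is $\theta>0$ such that the expected number of hidden clauses is at most $(\rho+o_T(1))N$.*

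*Proof.* Fix two slots of $a$, with variables $i,j$. Condition on $i,j$ and on the number $d$ of clauses meeting $\{i,j\}$. The law of $d$ is tight, so we may treat $d$ as fixed. Let $G^0$ be $G$ without these clauses.

Call their variables other than $i,j$ *outside* variables. With probability $1-o(1)$, only $a$ contains both $i$ and $j$, the outside variables are distinct, and $i,j$ are unpinned. Given $G^0$, the outside literals are independent and uniform up to total variation $o(1)$.

*The ratio $Z(G)/Z(G^0)$ is bounded below.* Let $q$ be the fraction of $d$-tuples of literals whose conjunction holds in less than a fraction $1/R$ of the solutions of $G_{M-d}$. Consider the $K^d$ tuples formed by choosing one literal from each of the last $d$ clauses of $G$. Applying Jensen's inequality once per clause, they are all of this kind with conditional probability at least $q^{K^d}-o(1)$. In that case $Z(G)\le K^dZ(G_{M-d})/R$. By (1), for $R>K^d$,
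$$\mathbb E\,q^{K^d}\le\frac{Ld}{\log(R/K^d)}+o(1).$$
So the fraction of solutions satisfying $d$ uniform literals is bounded below.

This remains true for $G^0$, which is $G_{M-d}$ conditioned to avoid $i,j$, an event of probability bounded away from zero. Choose one outside literal from each of the $d-1$ clauses other than $a$. A solution of $G^0$ solves $G$ if it makes these literals true and satisfies $a$ through $i$. This proves the claim.

*The local measure.* Lemma 1 now applies to the outside variables, while $\sigma_i,\sigma_j$ are independent and uniform under $\mu^0$. Let $\nu$ be the product of the marginals of $\mu^0$ on all these variables. Let $\nu^*$ be $\nu$ conditioned on the $d$ clauses, and let $z^*$ be the probability of that conditioning. Then $z^*$ is bounded below, and the distance between $\nu^*$ and the corresponding marginal of $\mu$ is $\approx0$.

Let $A_i^\pm$ be the $\nu$-probability that outside literals satisfy all clauses at $i$, other than $a$, that $\sigma_i=\pm1$ leaves unsatisfied. Define $A_j^\pm$ likewise. Since $\nu^*(\sigma_i=\pm1)\le A_i^\pm/z^*$, the conditions $H(i),H(j)\ge\rho$ imply
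$$A_i^\pm,\ A_j^\pm\ge\rho_1z^*$$
for some $\rho_1(\rho)>0$, except with probability $o_T(1)$.

Let $y$ be the $\nu$-probability that the $K-2$ outside literals of $a$ are all false. Conditioned only on the other $d-1$ clauses, the variables of $a$ are independent and violate $a$ with probability at most $y$. Their law under $\nu^*$ is thus within distance $y$ of a product law. So $I(\partial a)\ge\rho$ implies $y\ge\rho_2$ for some $\rho_2(\rho)>0$, again except with probability $o_T(1)$.

Let $E$ be the event that the outside literals of $a$ are false and each of the other $d-1$ clauses has a true outside literal. Then
$$\nu^*(E)\ge\tfrac34\,yA_i^+A_i^-A_j^+A_j^-\ge\tfrac34\rho_2(\rho_1z^*)^4.$$
On $E$, given all other variables, $(\sigma_i,\sigma_j)$ is uniform on three values under $\mu$. This law has mutual information $\log3-\frac43\log2>1/6$. Hence $J_{ij}\ge\mu(E)/6$. Since $z^*$ is bounded below, a small $\theta$ makes the probability that $a$ is hidden as small as we wish. ∎

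Call a variable *heavy* if its degree exceeds $\tau^{-1/4}$. Call the samples *accurate* if $|\hat H(A)-H(A)|\le\tau/4$ whenever $|A|\le2K/\tau+K+2$.

**Lemma 8.** *Let $\tau$ be small enough in terms of $\theta$, and let the samples be accurate. If $i,j$ are not heavy, they are joined only when they share a clause. They are joined whenever $J_{ij}\ge2\theta$ and $\hat H(i),\hat H(j)\ge2\rho$.*

*Proof.* Let $A$ be $\{i\}$, $\{j\}$ or $\{i,j\}$, and put $B=B(A)$. When Step 2 stops, $H(A|B)-H(A|B\cup\partial b\setminus A)\le2\tau$ for every clause $b$ meeting $A$.

Resample $\sigma_A$ from its law given $\sigma_B$, obtaining $\sigma'_A$. This respects the pins. By Pinsker's inequality, $(\sigma'_A,\sigma_{A^c})$ violates a given such clause with probability at most $\sqrt\tau$. It therefore fails to be a solution with probability $p\le2\tau^{1/4}$.

The quantity $Q(A)$ is the mean logarithm of the number of allowed values on $A$, given $\sigma_{A^c}$. Revealing whether a failure occurred gives
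$$Q(A)\le H(A|B)=H(\sigma'_A|\sigma_{A^c})\le Q(A)+h_2(p)+p\log4 .$$
For small $\tau$, both $H(A|B)$ and $\hat Q(A)$ are thus within $\theta/6$ of $Q(A)$. The statistic in Step 3 is then within $\theta/2$ of $J_{ij}$. Moreover, $j\notin B(i)$ implies $J_{ij}\le H(i|B(i))-Q(i)\le\theta/6$, and symmetrically for $i\notin B(j)$. Both claims follow. ∎

*Proof of Theorem 1.* Choose $\rho$ small, then $\theta$ by Lemma 7, then $\tau\le\rho^2$ by Lemma 8. Then choose $T$ large enough for Lemma 7 and Theorem 2.

With probability at least $1-\epsilon/4$, we have $Z^\omega(G)/Z(G)\ge\epsilon2^{-T-2}$. A fixed positive fraction of the samples is then retained, with probability $1-o(1)$. For large $C_0$, Hoeffding's inequality and a union bound over polynomially many sets show that the samples are accurate with probability $1-o(1)$. We work on this event.

Call a clause *clean* if it lies on no cycle of the factor graph through at most three clauses, and none of its variables is heavy or joined to a heavy variable.

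The degrees have bounded eighth moments, so there are $O(\tau^2N)$ heavy variables in expectation. Each has at most $2K/\tau$ edges. The expected number of short cycles is $O(1)$. By Cauchy–Schwarz, the expected number of clauses that are not clean is $O(\sqrt\tau N)$. By Lemma 8, the same bound holds for the edges not contained in a clean clause. Each such clause or edge contributes at most $K\log2$ to the error.

Now let $a$ be clean, and let $i,j\in\partial a$ be joined. A common neighbor shares a clause with each of them, by Lemma 8. It must lie in $\partial a$, since otherwise $a$ would lie on a short cycle. So every group generated inside $a$ is a subset of $\partial a$. There are three cases.

- If $I(\partial a)<\rho$, there are at most $K^2$ such groups, each with multi-information below $\rho$. The error is $O(\rho)$.
- If $a$ is hidden, the error is $O(1)$. By Lemma 7, such clauses contribute $O(\rho N)$ in expectation.
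- Otherwise, put $A=\{i\in\partial a:\hat H(i)\ge2\rho\}$. By Lemma 8, the edges inside $a$ are exactly the pairs in $A$. They generate the single group $A$, or none if $|A|\le1$. The error is
$$0\le I(\partial a)-I(A)\le\sum_{i\in\partial a\setminus A}H(i)\le3K\rho.$$

Replacing entropies by their estimates adds $O(\tau N)$. Thus $|\hat S-S_{\rm B}|$ has expectation at most $C\rho N$ on the event considered. For $\rho$ small in terms of $\epsilon$, Markov's inequality and Theorem 2 complete the proof. ∎

### F. Comparison with the pairwise Ising model

Let $S_{\rm Ising}$ be the largest entropy of a distribution with the same magnetizations and pair correlations as a uniform solution. This is the quantity that the method of [1] approximates.

**Proposition 3.** *For $K\ge3$ there is $c_K>0$ such that, if $M/N\to\alpha\in(0,\alpha_s)$, then with probability $1-o(1)$,*
$$S_{\rm Ising}-\log Z(G)\ge c_K\,\alpha e^{-K^2\alpha}N .$$

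*Proof.* A first and second moment computation shows that $(\alpha e^{-K^2\alpha}+o(1))N$ clauses share no variable with another clause. The variables of such a clause are independent of the rest and uniform on $2^K-1$ values.

Add $\pm\xi\prod_{i\in\partial a}\sigma_i$ to their probabilities, with the sign that gives the forbidden value mass $\xi$. Since $K\ge3$, all moments of order one and two are unchanged. The entropy increases by $\xi\log(1/\xi)-O(\xi)$, which is positive for small $\xi$. Apply this change independently to every such clause. ∎

## IV. CONCLUSION

The entropy density of an unknown random $K$-SAT formula can be estimated in polynomial time from $O(\log N)$ solutions, up to the satisfiability threshold. Two changes to the inverse Ising approach make this possible. Inferring groups of up to $K$ variables removes the bias of the pairwise model. Pinning a bounded number of variables selects a state whose Bethe entropy is the entropy of the whole solution space, even in the condensed phase.

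The result has several limits. The error is $\epsilon N$ in $\log Z$, and the constants are not explicit. A small set of values of $M$ is excluded, and we do not know whether this is necessary. The samples must be independent and uniform, whereas those in [1] came from random walks within one cluster. Producing uniform samples may itself be hard, so the problem raised in [5] of counting above condensation from the formula alone remains open. The binary perceptron and the retinal data of [1] are not covered.
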